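# On the Quasi-Local Energy of a Self-Gravitating Scalar Field Beyond the Cosmological Horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the late-time behavior of the Misner–Sharp–Kodama energy $M$ outside the cosmological horizon for the spherically symmetric Einstein–Klein–Gordon equations with $\Lambda=3H^2>0$. The back reaction is treated exactly, and both the mass $m$ of the field and the size of the data are arbitrary. In terms of the area radius $R$, the leading term of $M$ is a negative multiple of $R$ for $m=0$, a positive multiple of $R^{\sqrt{9-4m^2/H^2}}$ for $0<m^2<9H^2/4$, and a positive multiple of $(\ln R)^2$ for $m^2=9H^2/4$, wherever its coefficient does not vanish. For every heavier field $M$ is bounded. The threshold of divergence is thus $9H^2/4$, rather than the value $5H^2/4$ obtained earlier for a test field.

---

The energy enclosed by a sphere of symmetry is usually measured by the expression of Misner and Sharp [1]. Kodama [2] identified it as the charge of a conserved current, and Hayward [3] established its monotonicity in untrapped regions. Nakao [4] carried these properties over to $\Lambda=3H^2>0$ and asked what happens beyond the cosmological horizon. For a massless test field on de Sitter space-time he found that the energy tends to $-\infty$. From an estimate of the flux he concluded that the divergence persists for $m^2<5H^2/4$.

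Much has since been learned about the coupled equations. For a massless field, Costa, Alho and Natário [5] and Costa and Mena [6] treated small spherical data, and Fournodavlos [7] obtained the asymptotics of perturbed Friedmann solutions. The work closest to ours is that of Costa, Natário and Oliveira [8]. They proved a cosmic no-hair theorem for a massless field beyond a horizon which approaches a subextremal Reissner–Nordström–de Sitter one, and their estimates imply $|M|=O(R)$. For a massive field, the known results concern small perturbations without symmetry [9], the conformal mass $m^2=2H^2$ [10], and homogeneous models [11]. For large $T^2$-symmetric data, Radermacher [12] proved global existence with a potential, and no-hair results when the potential is constant. We know of no earlier result giving the decay of a massive field, or the behavior of $M$, for large inhomogeneous spherical data.

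In this paper we obtain both, for every mass. We start from an expanding spherical shell lying beyond the Nariai radius $\Lambda^{-1/2}$ and impose no smallness condition. We prove that no singularity forms in its domain of dependence and that a massive field decays uniformly there. We then find the leading term of $M$, given in Eqs. (18) and (24)–(26). A light massive field turns out to drive $M$ to $+\infty$, for masses up to $m^2=9H^2/4$. For $m>0$, the negative sign and the value $5H^2/4$ of Ref. [4] survive only at the zeros of the asymptotic profile of the field.

Several ingredients are borrowed. Areal time and the condition $\Lambda R^2>1$ were used for collisionless matter in Ref. [13]. The decay exponents are those of the linear theory [14], and the effect of a slowly decaying scalar on the mass has a well-known anti-de Sitter counterpart [15]. The main new step is the large-data decay proof of Appendix B. We use the signature $(-+++)$ and set Newton's constant and the speed of light to one.

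The field equations are

$$
G_{\mu\nu}+\Lambda g_{\mu\nu}=8\pi T_{\mu\nu}=2\partial_\mu\phi\,\partial_\nu\phi-g_{\mu\nu}(\partial^\alpha\phi\,\partial_\alpha\phi+m^2\phi^2),\qquad \Box\phi=m^2\phi, \tag{1}
$$

so that the canonically normalized field is $\phi/\sqrt{4\pi}$. The quasi-local energy of Ref. [4] is

$$
M=\frac R2\bigl(1-\nabla^aR\,\nabla_aR-H^2R^2\bigr), \tag{2}
$$

where Latin indices refer to the two-dimensional space of spheres. Where $\nabla R$ is timelike, the non-angular Einstein equations are equivalent to

$$
\nabla_aM=4\pi R^2(T_{ab}-g_{ab}T^c{}_c)\nabla^bR,\qquad \nabla^a(R\nabla_aR)=1-\Lambda R^2+4\pi R^2T^c{}_c . \tag{3}
$$

The angular equations then follow from the wave equation and the Bianchi identity.

Let $\Sigma$ be a compact spacelike shell, that is, a closed interval times $S^2$, carrying smooth spherically symmetric initial data for Eq. (1). We assume that

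$$
\rho_+>0,\qquad \rho_->0,\qquad \Lambda R^2>1\qquad\text{on }\Sigma, \tag{4}
$$

where $\rho_\pm$ are the two future null expansions. These conditions hold throughout the expanding cosmological region of Schwarzschild–de Sitter space-time, and far enough out on any asymptotically de Sitter slice. The last condition excludes white-hole interiors, whose radius can be arbitrarily close to $\Lambda^{-1/2}$.

By Eq. (4) we may use $\tau=\ln R$ as time. Let $x$ label the gradient lines of $R$, which we call comoving lines. The metric becomes

$$
ds^2=\frac1{h^2}\Bigl(-d\tau^2+\frac{dx^2}{c^2}\Bigr)+R^2d\Omega^2, \tag{5}
$$

with positive functions $h(\tau,x)$ and $c(\tau,x)$. A prime will denote $\partial_\tau$, and we put

$$
D=c\,\partial_x,\quad P=\phi',\quad Q=D\phi,\quad \lambda=\Lambda-R^{-2},\quad W=\lambda+m^2\phi^2,\quad w=\frac W{h^2}. \tag{6}
$$

The function $\lambda$ is positive and increasing. Eqs. (2) and (3) give

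$$
M=\frac{R^3}2(h^2-H^2)+\frac R2,\qquad M'=\frac{R^3}{2}\bigl[m^2\phi^2-h^2(P^2+Q^2)\bigr], \tag{7}
$$

and the full system reads

$$
(h^2)'=W-h^2(3+P^2+Q^2),\qquad Dh^2=-2h^2PQ, \tag{8}
$$

$$
(\ln c)'=2-w, \tag{9}
$$

$$
P'=DQ-wP-\frac{m^2}{h^2}\phi,\qquad Q'=DP+(2-w)Q . \tag{10}
$$

With the null derivatives $L_\pm=\partial_\tau\pm D$ and $X_\pm=L_\pm\phi=P\pm Q$, we also have

$$
L_\pm h^2=W-h^2(3+X_\pm^2), \tag{11}
$$

$$
L_\mp X_\pm=-(w-1)X_\pm-X_\mp-\frac{m^2}{h^2}\phi . \tag{12}
$$

The future domain of dependence of $\Sigma$ lies between two null rays $x=x_-(\tau)$ and $x=x_+(\tau)$, with $x_\pm'=\mp c$. The solution stays smooth, with $h,c>0$, for as long as these rays have not met (see Appendix A). They never meet if the shell is thick enough. Indeed, $\kappa=(Rch^2)^{-1}$ satisfies $(\ln\kappa)'=P^2+Q^2\ge0$, and $(R^2/c)'=R^3\kappa W$. Integration along a comoving line gives

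$$
\frac1c\ge\beta(x)R,\qquad \beta=\frac1{Rc}\min\Bigl(1,\frac{\lambda}{3h^2}\Bigr)\Big|_\Sigma . \tag{13}
$$

Along a radial null ray we therefore have $\int\beta\,|dx|\le\int d\tau/R<\sqrt\Lambda$. Hence the interval $\mathcal I=[x_-(\infty),x_+(\infty)]$ of future infinity exists and has positive length whenever

$$
\int_\Sigma\beta\,dx=\int_\Sigma\min\Bigl(1,\frac{\lambda}{3h^2}\Bigr)\frac{n^a\nabla_aR}{R^2}\,dl>2\sqrt\Lambda . \tag{14}
$$

Here $n^a$ is the future unit normal of $\Sigma$ and $l$ is radial proper length. On a slice asymptotic to a flat de Sitter slice, as in Ref. [4], the integrand approaches $H\,dR/R$, so Eq. (14) holds for a sufficiently thick shell.

*From now on we assume only Eq. (4) and that $\mathcal I$ has positive length.* The symbols $O$ and $o$ refer to $R\to\infty$ and are uniform in $x$, except where a single comoving line is specified. The positive constants $C$, $\delta$ and $\epsilon$ may depend on the solution.

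We begin with $m=0$. Eq. (8) gives $h^2\le H^2+O(R^{-3})$, and so $w\ge3-O(R^{-2})$. Then Eq. (12) implies

$$
L_\mp|X_\pm|\le-(2-CR^{-2})|X_\pm|+|X_\mp|,
$$

and Gronwall's inequality for the maximum over a slice gives $X_\pm=O(R^{-1})$. This is the rate found in Ref. [8]. Returning to Eqs. (8) and (9), we obtain

$$
h^2=H^2+O(R^{-2}),\qquad w=3+O(R^{-2}),\qquad Rc=\gamma(x)+O(R^{-2}), \tag{15}
$$

with $\gamma$ positive and continuous. If $dz=dx/(H\gamma)$, the metric of a slice divided by $R^2$ tends to $dz^2+d\Omega^2$. Thus $z$ is the natural length coordinate on $\mathcal I$.

Since $[L_\pm,D]=(2-w)D$ and $Dw=2wPQ$, differentiation of Eq. (12) yields

$$
L_\mp DX_\pm=-(2w-3)DX_\pm-DX_\mp-2wPQX_\pm . \tag{16}
$$

The last term is $O(R^{-3})$, and the same Gronwall argument gives $DX_\pm=O(R^{-2})$. Eq. (10) now shows that $P=O(R^{-2})$. Moreover $(\partial_x\phi)'=DP/c=O(R^{-1})$. Therefore $\phi$ converges in $C^1(\mathcal I)$ to a function $f$, and

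$$
hQ=\frac{f_z}{R}+O(R^{-2}),\qquad f_z\equiv\frac{df}{dz}. \tag{17}
$$

Integrating Eq. (7), we find

$$
M=-\frac12f_z^{\,2}\,R+O(\ln R)\qquad(m=0). \tag{18}
$$

On a comoving line with $f_z=0$ we have $M'=O(R^{-1})$, and $M$ converges. On the de Sitter background $z$ is the logarithm of the comoving radius, so Eq. (18) extends the test-field formula of Ref. [4] to arbitrarily strong fields. If $\nabla\phi$ is spacelike everywhere on $\Sigma$, then $f_z$ has no zero (see Appendix D).

We turn to $m>0$. The potential can now make $h$ large and $w$ small, so the preceding argument fails at its first step. Nevertheless, we prove in Appendix B that

$$
\phi,\ P,\ Q\to0,\qquad h\to H,\qquad w\to3 \tag{19}
$$

uniformly, for all $m>0$ and all data. In particular $T_{\mu\nu}$, in the comoving orthonormal frame, and $M/R^3$ tend to zero. These quantities determine the curvature algebraically, so it tends to that of de Sitter space-time.

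Appendix C improves Eq. (19) to

$$
|D^k\phi|+|D^kP|=O(R^{-k-\delta}),\qquad k=0,1,2,\dots, \tag{20}
$$

for some $0<\delta<1/2$. By Eqs. (8) and (9), $h-H$ and $w-3$ are then $O(R^{-\delta})$, and $Rc=\gamma(x)+O(R^{-\delta})$ with $\gamma>0$. We define $z$ as before and set

$$
\mu=\frac{m^2}{H^2},\qquad \Delta=\frac32-\sqrt{\frac94-\mu}, \tag{21}
$$

with $\Delta=3/2-i\omega$, $\omega>0$, when $\mu>9/4$.

Along the comoving lines ending on $\mathcal I$, both $y=\phi$ and $y=\partial_x\phi$ satisfy

$$
y''+3y'+\mu y=O(R^{-\delta})(|y|+|y'|)+O(R^{-2}). \tag{22}
$$

For $\phi$ this is Eq. (10) combined with Eq. (20). For $y=\partial_x\phi$ we differentiate Eq. (10) and use

$$
\partial_xh^{-2}=\frac{2Py}{h^2},\qquad \partial_xw=2\Bigl(wP+\frac{m^2\phi}{h^2}\Bigr)y,\qquad \partial_xDQ=\frac{D^3\phi}{c}=O(R^{-2}).
$$

Eq. (22) is integrated at the end of Appendix C. The result is

$$
\phi=O(R^{-\operatorname{Re}\Delta-\epsilon})+
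\begin{cases}
fR^{-\Delta}, & 0<\mu<9/4,\\
(f\ln R+g)R^{-3/2}, & \mu=9/4,\\
\operatorname{Re}(fR^{-\Delta}), & \mu>9/4,
\end{cases} \tag{23}
$$

where $f$ and $g$ are continuous functions on $\mathcal I$, and $f$ is complex in the last case. The expansion may be differentiated once in $\tau$. The same uniform expansion holds for $\partial_x\phi$, so $f$ and $g$ are $C^1$ and Eq. (23) may also be differentiated once in $x$.

In particular $Q=c\,\partial_x\phi$ carries an additional factor $R^{-1}$, and Eq. (7) becomes

$$
M'=\tfrac12H^2R^3(\mu\phi^2-P^2)+O(R^{3-2\operatorname{Re}\Delta-\epsilon}).
$$

For $\mu<9/4$ we use $\mu-\Delta^2=\Delta(3-2\Delta)$ and take $\epsilon<3-2\Delta$. This gives

$$
M=\frac12H^2\Delta\,f^2R^{3-2\Delta}+O(R^{3-2\Delta-\epsilon})\qquad\Bigl(0<m^2<\frac94H^2\Bigr). \tag{24}
$$

For $\mu=9/4$ we have $R^3(\mu\phi^2-P^2)=3f^2\tau+3fg-f^2+O(R^{-\epsilon})$, and hence

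$$
M=\frac34H^2f^2(\ln R)^2+O(\ln R)\qquad\Bigl(m^2=\frac94H^2\Bigr). \tag{25}
$$

For $\mu>9/4$ the non-oscillating part of $\mu\phi^2-P^2$ cancels, because $|\Delta|^2=\mu$. There is thus a continuous function $M_\infty$ on $\mathcal I$ such that

$$
M=M_\infty+\frac14H^2\operatorname{Re}\bigl(\Delta f^2R^{2i\omega}\bigr)+O(R^{-\epsilon})\qquad\Bigl(m^2>\frac94H^2\Bigr). \tag{26}
$$

So for $0<m^2\le9H^2/4$ the energy tends to $+\infty$ wherever $f\ne0$. For larger masses it is bounded for every solution, although it has no limit where $f\neq0$. The threshold and the rates are sharp. In Appendix D we give, for each $0<\mu<9/4$, an open set of data for which $f>0$ on all of $\mathcal I$, and we give examples with $f>0$ for $\mu=9/4$.

It remains to consider a comoving line on which $f=0$. For $\mu\ge9/4$ the preceding formulas for $M'$ show that $M$ converges. For $\mu<9/4$, Appendix C gives $|\phi|+|P|=O(R^{-3/2-\epsilon})$ on this line. The gradient term in Eq. (7) then takes over:

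$$
M'=-\tfrac12f_z^{\,2}R^{1-2\Delta}+O(R^{1-2\Delta-\epsilon})+O(R^{-\epsilon}).
$$

Since $\Delta=1/2$ corresponds to $\mu=5/4$, at a simple zero of $f$ we obtain

$$
M\sim-\frac{f_z^{\,2}\,R^{1-2\Delta}}{2(1-2\Delta)}\quad\Bigl(0<m^2<\frac54H^2\Bigr),\qquad
M\sim-\frac12f_z^{\,2}\ln R\quad\Bigl(m^2=\frac54H^2\Bigr), \tag{27}
$$

while $M$ converges for $m^2>5H^2/4$. If $f=f_z=0$, then also $\partial_x\phi=O(R^{-3/2-\epsilon})$, and $M$ converges for every mass. This settles the behavior of $M$ on every comoving line that reaches $\mathcal I$.

Eq. (27) explains the threshold of Ref. [4], which is the one produced by the gradient part of the flux. That part dominates for a massless field. For $m>0$, the kinetic and potential terms exceed it by a factor of order $R^2$ away from the zeros of $f$. For a light field their net effect is a negative pressure, whose work on the expanding sphere raises the energy.

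Our results concern a minimally coupled field and compact portions of future infinity. They say nothing about the interior of the horizon, or about uniformity near the point where the horizon meets infinity.

## Appendix A

We prove that the solution cannot break down at finite $\tau$. The equation $\phi'=P$, the first of Eqs. (8), and Eqs. (9) and (12) form a diagonal quasilinear hyperbolic system for $(\phi,\ln h,\ln c,X_\pm)$, with speeds $0$ and $\pm c$. The two remaining relations propagate, since this system implies

$$
(Q-c\,\partial_x\phi)'=(2-w)(Q-c\,\partial_x\phi)
$$

and, once $Q=c\,\partial_x\phi$,

$$
\mathcal C'=-w\,\mathcal C,\qquad \mathcal C=\partial_x\ln h^2+2P\,\partial_x\phi .
$$

By the standard continuation criterion for such systems, it suffices to bound the unknowns and their first derivatives on each bounded range of $\tau$.

Eq. (12) can be written as

$$
L_\mp X_\pm=-w(X_\pm+b)+X_\pm-X_\mp,\qquad b=\frac{m^2\phi}{W}. \tag{A1}
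$$

Here $w>0$ and $|b|\le b_0\equiv m/(2\sqrt{\min_\Sigma\lambda})$. Wherever $|X_\pm|>b_0$ we therefore have $L_\mp|X_\pm|\le|X_+|+|X_-|$. Past-directed radial null rays remain in the domain until they reach $\Sigma$, so Gronwall's inequality gives $|X_\pm|\le Ce^{2\tau}$.

It follows that $\phi$ is bounded on bounded ranges of $\tau$. The inequalities $(h^2)'\le W$ and $(\ln h^2)'\ge-3-P^2-Q^2$ bound $\ln h$, and Eq. (9) bounds $\ln c$.

Next, $\partial_x\phi=Q/c$ and $\partial_x\ln h^2=-2PQ/c$ are bounded. Hence so is $\partial_xw$, and by Eq. (9) so is $\partial_x\ln c$. The $x$-derivative of Eq. (12) is now a linear system for $\partial_xX_\pm$ with bounded coefficients and sources, so these derivatives are bounded too. The $\tau$-derivatives are bounded by the equations themselves.

## Appendix B

We prove Eq. (19). A maximum principle first brings the amplitude of $\phi$ below $0.7$, whatever the data and the mass. For light fields the same principle gives decay. For the others, an energy estimate applies as soon as the amplitude is below $1/\sqrt2>0.7$. In this appendix the unit of length is chosen so that $m=1$.

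For a constant $K>0$, put $u=K-\phi$ and $Y_\pm=h^2(X_\pm-u)$. Eqs. (11) and (12) give

$$
L_\mp Y_\pm=-(2+X_\mp^2)Y_\pm-\phi-u(W-h^2). \tag{B1}
$$

Let $s(u)$ be smooth for $u\ge0$, with $s(0)=0$, and extend it by zero to $u<0$. Then $s^2$ is $C^1$. We write $s_u=ds/du$ and $B_\pm=Y_\pm-s^2$. Using $L_\mp u=-X_\mp$ and discarding the term $-(sX_\mp-s_u)^2$, we obtain

$$
L_\mp B_\pm\le-(2+X_\mp^2)B_\pm-\mathcal F,\qquad \mathcal F=2s^2-s_u^2+\phi+u(W-h^2). \tag{B2}
$$

If $u\ge0$ and $3h^2\le\lambda+K^2$, then

$$
\mathcal F\ge F_K(u)+\frac23\lambda u,\qquad
F_K=2s^2-s_u^2+u^3-2Ku^2+\Bigl(\frac23K^2-1\Bigr)u+K. \tag{B3}
$$

We use three choices of $s$, each on $0\le u\le2K$.

(a) For $K\ge1$, take $s=\sqrt{K-1/3}\;u$. Then

$$
3F_K\ge3u^3-2u^2-u+1=3u\bigl(u-\tfrac12\bigr)^2+\bigl(u^2-\tfrac74u+1\bigr)>0 .
$$

(b) For $0.7\le K\le1$, take $s=u(4-u)/5$. Then

$$
25F_K=2u^4+9u^3+(28-50K)u^2+\bigl(\tfrac{50}3K^2-9\bigr)u+25K-16 .
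$$

Replacing $K^2$ by its lower bound $1.4K-0.49$ gives an expression affine in $K$. Its values at $K=0.7$ and $K=1$ are, respectively,

$$
2u^4+9u\bigl(u-\tfrac12\bigr)^2+\bigl(2u^2-\tfrac{37}{12}u+\tfrac32\bigr),\qquad
2(u^2-1)^2+9u(u-1)^2+\bigl(7-\tfrac{17}6u\bigr).
$$

Both are positive for $0\le u\le2$, so $F_K>0$.

(c) For $0<K\le0.7$ and $\Lambda\ge3/2$, take $s=0$. Then

$$
F_K+\tfrac23\Lambda u=K-u+u\bigl[(K-u)^2-\tfrac13K^2+\tfrac23\Lambda\bigr]\ge K-\tfrac16u>0 .
$$

We first show that $\phi$ is bounded. Choose $K\ge1$ so large that $|\phi|+|X_\pm|<K$ and $3h^2\le K^2$ on $\Sigma$, and use (a). As long as $|\phi|\le K$, Eq. (8) and $\lambda'>0$ give

$$
(3h^2-\lambda-K^2)'\le-3(3h^2-\lambda-K^2). \tag{B4}
$$

Thus Eq. (B3) applies, and Eq. (B2) preserves $B_\pm\le0$. The average of these two inequalities is $u'=-P\ge-u-s^2/h^2$. Since $s^2\le Ku^2$ and $h$ is bounded below on compact sets, $u$ cannot reach zero at finite $\tau$. The same argument applies to $-\phi$. Hence $|\phi|<K$ for all time, and $h$ is bounded above.

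Now let $K_\infty=\limsup_{\tau\to\infty}\max_x|\phi|$. Eq. (8) gives

$$
\limsup_{\tau\to\infty}\max_x3h^2\le\Lambda+K_\infty^2. \tag{B5}
$$

Suppose that $K_\infty$ falls under (a), (b) or (c). Take the function $s$ belonging to $K_\infty$, but define $u$ with $K=K_\infty-\eta$, where $\eta>0$ is small. At late times $-2\eta\le u\le2K_\infty$, and

$$
\mathcal F\ge F_{K_\infty}(u)+\tfrac23\Lambda u-C\eta\quad(u\ge0),\qquad \mathcal F\ge K_\infty-C\eta\quad(u<0),
$$

with $C$ independent of $\eta$. For small $\eta$, therefore, $\mathcal F$ has a positive lower bound at late times.

By Eq. (B2), $B_\pm$ then decrease at a uniform rate wherever they are non-negative. So $B_\pm\le0$ everywhere after a finite time. From then on, at points with $\phi>K$ we have $s=0$ and $(\phi-K)'\le-(\phi-K)$. This gives $\limsup\max\phi\le K$, and likewise for $-\phi$, which contradicts $K<K_\infty$. We conclude that

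$$
K_\infty<0.7\quad\text{for all }\Lambda>0,\qquad K_\infty=0\quad\text{if }\Lambda\ge3/2. \tag{B6}
$$

For $\Lambda\le3/2$, put $a=(\Lambda+1/2)^{-1}$, so that $a\ge1/2$ and $2-a=2\Lambda a$. Since $K_\infty^2<1/2$, there is $\theta<1$ such that $aW\le\theta$ and $3ah^2\le\theta$ at late times. Define

$$
\mathcal E=P^2+Q^2+2\phi P+(h^{-2}+a)\phi^2. \tag{B7}
$$

A cross term such as $2\phi P$ is a standard device for damped waves; see, for example, Ref. [9]. As $h^{-2}+a\ge4a\ge2$, we have

$$
(P+\phi)^2+Q^2+\phi^2\le\mathcal E\le Ch^{-2}(P^2+Q^2+\phi^2). \tag{B8}
$$

Eqs. (8)–(10) give the exact identity

$$
c\Bigl(\frac{\mathcal E}{c}\Bigr)'=2D[Q(P+\phi)]-\frac1{h^2}\Bigl[\lambda(P^2+Q^2)+(1-aW+2ah^2)\phi^2+4\Lambda ah^2\phi P\Bigr]. \tag{B9}
$$

Its last term satisfies

$$
4\Lambda ah^2|\phi P|\le2ah^2(\phi^2+\Lambda^2P^2)\le2ah^2\phi^2+\theta\Lambda P^2 .
$$

The large bracket in Eq. (B9) is therefore at least $(\lambda-\theta\Lambda)P^2+\lambda Q^2+(1-\theta)\phi^2$. This form is uniformly positive definite at late times, since $\lambda\to\Lambda$.

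Let $E=\int_{x_-}^{x_+}\mathcal E\,dx/c$. The two ends contribute $-\mathcal E\pm2Q(P+\phi)\le0$ to $E'$. Eqs. (B8) and (B9) thus give $E'\le-E/C$, and $E\to0$.

Write $\|v\|^2=\int v^2dx/c$ for the norm on a slice. By Eq. (13), $\int dx/c\ge R\int_{\mathcal I}\beta\,dx$. The one-dimensional Sobolev inequality consequently takes the form

$$
\max_xv^2\le CR^{-1}\|v\|^2+2\|v\|\,\|Dv\|. \tag{B10}
$$

With $v=\phi$ we get $\max\phi^2\le CE\to0$. Hence $K_\infty=0$ in all cases.

Finally, Eq. (B5) now gives $w\ge3-o(1)$. The quantities $Z_\pm=X_\pm+\phi$ obey

$$
L_\mp Z_\pm=-(w-1)Z_\pm+\Bigl(w-1-\frac wW\Bigr)\phi .
$$

At late times $w\ge2$, so $L_\mp|Z_\pm|\le-(w-1)(|Z_\pm|-C|\phi|)$. Therefore $Z_\pm$, $P$ and $Q$ tend to zero uniformly. Eq. (8) becomes $(h^2)'=\Lambda-3h^2+o(1)$, which gives $h\to H$ and $w\to3$.

## Appendix C

We prove Eqs. (20) and (23). Let $U_k=(\phi_k,P_k,Q_k)=D^k(\phi,P,Q)$, and note that $Q_k=\phi_{k+1}$. Commuting $D^k$ through $\phi'=P$ and Eq. (10), by means of $[\partial_\tau,D]=(2-w)D$, we get

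$$
\begin{aligned}
\phi_k'&=P_k-k\phi_k+\mathcal R,\\
P_k'&=DQ_k-(k+3)P_k-\mu\phi_k+\mathcal R,\\
Q_k'&=DP_k-(k+1)Q_k+\mathcal R,
\end{aligned} \tag{C1}
$$

where $\mathcal R$ stands for remainders.

To describe them, note that $Dh^{-2}=2h^{-2}P\phi_1$. Hence for $j\ge1$ the functions $D^jh^{-2}$ and $D^jw$ are polynomials in the $\phi_i$ and $P_i$ with bounded coefficients. Each monomial has at least two factors, and its indices add up to $j$. By Eq. (19), each term of $\mathcal R$ is therefore of one of two kinds. It is either $o(1)$ times a component of $U_k$, or a bounded multiple of a product of at least two components of $U_1,\dots,U_{k-1}$ whose indices add up to $k$.

The density $\mathcal E_k=(P_k+\phi_k)^2+Q_k^2+(\mu+2)\phi_k^2$ satisfies

$$
\mathcal E_k'=-2k\mathcal E_k-(4P_k^2+4Q_k^2+2\mu\phi_k^2)+2D[Q_k(P_k+\phi_k)]+O(|U_k||\mathcal R|). \tag{C2}
$$

Choose $0<\delta<1/2$, depending only on $\mu$, such that $4P_k^2+4Q_k^2+2\mu\phi_k^2\ge4\delta\mathcal E_k$. Put $N_k^2=R^{2k-1}\int\mathcal E_k\,dx/c$. The end terms are again non-positive, and $(1/c)'=(1+o(1))/c$. Hence

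$$
(N_k^2)'\le-(4\delta-o(1))N_k^2+CN_kR^{k-1/2}\|\mathcal R\| . \tag{C3}
$$

Eq. (B10) also gives

$$
R^j\max_x|U_j|\le C(N_j+N_{j+1}). \tag{C4}
$$

We show by induction that $N_k=O(R^{-\delta})$. For $k=0,1$ there are no product terms, and the claim follows from Eq. (C3). For $k\ge2$ we estimate a factor of highest index in each product by $\|\cdot\|$, and the other factors by Eq. (C4). The norm $N_k$ enters this estimate only for $k=2$, through $N_1(N_1+N_2)$. The induction hypothesis thus gives

$$
R^{k-1/2}\|\mathcal R\|\le o(1)N_k+O(R^{-2\delta}),
$$

and Eq. (C3) yields $N_k=O(R^{-\delta})$. Eq. (20) now follows from Eq. (C4).

We next integrate Eq. (22). Let $\alpha=\operatorname{Re}\Delta\le3/2$. The propagator of the left side over a time $t\ge0$ is bounded by $C(1+t)e^{-\alpha t}$. Since $R^{-\delta}$ is integrable in $\tau$ and $\alpha<2$, Gronwall's inequality gives $|y|+|y'|=O(R^{-\alpha+\delta/2})$. The right side of Eq. (22) is then $O(R^{-\alpha-\delta/2})$.

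In the variation of constants formula, the coefficients of the modes with decay exponent $\alpha$ consequently converge, uniformly and at an exponential rate in $\tau$. When $\mu<9/4$ the other mode has exponent $3-\Delta>\alpha$, and it contributes only to the remainder. This proves Eq. (23) together with its $\tau$-derivative.

Suppose finally that $\mu<9/4$ and that the coefficient of $R^{-\Delta}$ in $y$ vanishes on a given comoving line. Then $|y|+|y'|=O(R^{-p})$ there for some $p>\Delta$. Variation of constants improves $p$ to any number below $\min(p+\delta,\,2,\,3-\Delta)$. After finitely many steps $p>3/2$, which is the bound used for Eq. (27).

## Appendix D

We show that the leading coefficients in Eqs. (18), (24) and (25) are non-zero for explicit classes of data.

Let $m=0$ and let $\nabla\phi$ be spacelike on $\Sigma$, so that $X_+X_-<0$. Changing the sign of $\phi$ if necessary, we have $\xi_\pm\equiv\pm X_\pm>0$ on $\Sigma$. Eq. (12) becomes

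$$
L_\mp\xi_\pm=-(w-1)\xi_\pm+\xi_\mp ,
$$

which preserves positivity. Since $w\le3+O(R^{-2})$, comparison with a solution of $\xi'=-(1+CR^{-2})\xi$ gives $\xi_\pm\ge1/(CR)$. As $Q=(\xi_++\xi_-)/2$, Eq. (17) shows that $f_z$ has no zero on $\mathcal I$.

Let $0<\mu<9/4$, and suppose that for some constant $K$ the data satisfy

$$
0<\phi<K,\qquad-\tfrac32\phi<X_\pm<K-\phi,\qquad3h^2<\lambda+m^2K^2,\qquad m^2\bigl(K^2+\tfrac43\bigr)<\lambda . \tag{D1}
$$

These conditions are open. Because $4m^2/3<\Lambda$, they can be met together with Eqs. (4) and (14). For example, take a long shell of large constant $R$, with $K$ small, $\phi=K/2$, $P=0$, and a constant $h$ such that $3h^2<\lambda$.

We claim that Eq. (D1) persists. Its last inequality does so because $\lambda$ increases. Consider the solution up to a first failure of any of the others. The third inequality stays strict by Eq. (B4), with $m$ restored, and it implies $W>h^2$. Eq. (B1) then keeps $Y_\pm$ negative, so that $X_\pm<K-\phi$. In particular $u'\ge-u$, which keeps $\phi<K$.

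The quantities $V_\pm=X_\pm+3\phi/2$ satisfy

$$
L_\mp V_\pm=-(w-1)V_\pm+\frac12V_\mp+\frac{\phi}{h^2}\Bigl(\frac32W-\frac94h^2-m^2\Bigr). \tag{D2}
$$

The last parenthesis is at least $\frac34(\lambda-m^2K^2)-m^2>0$, so $V_\pm$ stay positive. Their average gives $\phi'>-3\phi/2$, which keeps $\phi$ positive. Thus no inequality fails, and $\phi\ge R^{-3/2}/C$. At a zero of $f$, Appendix C would give $\phi=O(R^{-3/2-\epsilon})$. Hence $f>0$ on all of $\mathcal I$.

For $\mu=9/4$, take an expanding flat Friedmann solution with proper time $t$, and with $\phi(0)>0$ and $\dot\phi(0)=0$. A sufficiently distant and thick shell at $t=0$ satisfies Eqs. (4) and (14). The Hubble rate obeys $\mathcal H^2=H^2+(\dot\phi^2+m^2\phi^2)/3\ge H^2$. The equation $\ddot\phi+3\mathcal H\dot\phi+m^2\phi=0$ gives $\dot\phi\le0$ for as long as $\phi>0$. During that time $\psi=e^{3Ht/2}\phi$ satisfies

$$
\ddot\psi=-3(\mathcal H-H)e^{3Ht/2}\dot\phi\ge0 .
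$$

It follows that $\psi\ge\phi(0)(1+3Ht/2)$ for all $t\ge0$. In the domain of dependence of the shell we have $R\ge e^{Ht}/C$, and so $R^{3/2}\phi\to\infty$. By Eq. (23), $f>0$ on $\mathcal I$.
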